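\documentclass[oneside,english,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Excited random walk covers the torus with Gumbel fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{introduction}

An excited random walk finds a finite pile of ``cookies'' at every vertex of $\Z^d$. Each visit consumes one cookie, which influences the next step. Once the pile is gone, the walk leaves that vertex as a simple random walk would. In the original model of Benjamini and Wilson \cite{BW} the pile is a single cookie, pushing to the right. That walk has positive speed in every dimension $d\ge2$ \cite{BW,K03,K05} and satisfies a central limit theorem \cite{BR}. The extensions in \cite{Z06,MPRV} keep the feature which drives these proofs: there is a direction in which no cookie has negative drift. Without this feature the one-dimensional model is still well understood, but the higher dimensional one is not; see the survey \cite{KZ}. As far as I know it is open whether the walk in $\Z^3$ is transient for all i.i.d.\ piles of bounded height.

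We shall see that there is nevertheless a basic question which has an exact answer for all these walks at once, with no assumption of positivity, symmetry or weakness on the cookies. Kozma's proof in three dimensions \cite{K03} rests on an estimate for the holes, that is, the unvisited vertices, of an auxiliary planar walk. Here we study the holes of the excited walk itself. Put it on the torus $\T=(\Z/N\Z)^d$, which has $n=N^d$ vertices. When does the last hole disappear?

Let $G$ be the Green function of simple random walk on $\Z^d$, $d\ge3$, and let $g=G(0)$. For simple random walk, Belius \cite{Be} proved that the cover time is $gn\log n$ plus $gn$ times an asymptotically Gumbel variable. This has been extended to other step distributions \cite{GHZ} and to other transitive graphs \cite{BHT}, always for Markov chains. Memory can change the picture: a walk which prefers unvisited edges covers some graphs in linear time \cite{BCF,OS}. See also \cite{Q} for the elephant walk. I know of no earlier result for excited walk. One might expect that a ballistic walk, which rarely steps on its own trail, has a substantial advantage. It turns out that the entire effect of the cookies is an explicit shift of order $n$.

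We represent a pile by the steps $\xi=(\xi_1,\dots,\xi_M)$ that it prescribes. Its law is arbitrary, subject only to
\begin{equation}\label{eq:ell}
\PP(\xi_i\neq e\text{ for all }i\le M)>0\quad\text{for every unit vector }e\in\Z^d.
\end{equation}
Let $\varphi(x)=1-G(x)/g$ be the probability that simple random walk starting from $x$ never visits $0$, and define
\begin{equation}\label{eq:kappa}
\kappa=\lim_{\rho\to\infty}\kappa_\rho,\qquad
\kappa_\rho=\prod_{x\in\Z^d,\ 0<|x|\le\rho}\EE\prod_{i=1}^M\frac{\varphi(x+\xi_i)}{\varphi(x)}.
\end{equation}

\begin{thm}\label{thm:main}
Let $d\ge3$ and let $T$ be the cover time of $\T$ by an excited random walk with i.i.d.\ piles of $M$ cookies satisfying \eqref{eq:ell}. Then the limit $\kappa$ exists and lies in $(0,\infty)$, and for every $u\in\mathbb R$,
\[
\lim_{N\to\infty}\PP\big(T\le gn(\log(\kappa n)+u)\big)=\exp(-e^{-u}).
\]
Moreover, the set of holes at time $\lfloor gn(\log(\kappa n)+u)\rfloor$, scaled by $1/N$, converges in law to a Poisson process of intensity $e^{-u}$ on $(\mathbb R/\Z)^d$. Both statements also hold conditionally on the cookies, in probability.
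\end{thm}

For simple random walk $\kappa=1$, and we recover Belius's theorem. For the walk of Benjamini and Wilson $\kappa<1$, so it does cover faster, but only by $g|\log\kappa|\,n$ steps. A single cookie never slows the covering down at this order, while two cookies can. See the corollary at the end of the paper.

The theorem does not decide whether the walk on $\Z^d$ is transient, and I have not been able to settle that question. Nor does it include two dimensions, where the cover time of simple random walk is now well understood \cite{DPRZ,DRZ,Zh}.

The main step of the proof is to show that the cookies which are left towards the end are isolated from each other. This does not require \eqref{eq:ell}.

\begin{thm}\label{thm:sparse}
Let $d\ge3$ and $\gamma=1/(8g)$. For any law of the pile, any $N$ sufficiently large and any $t\ge\frac45gn\log n$, the probability that at time $t$ there are two distinct vertices at distance less than $\sqrt N$ which both still carry a cookie is at most
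\[
Cn\exp\Big(-(1+\gamma)\frac t{gn}\Big).
\]
\end{thm}

The bound tends to zero at a time which is a fixed fraction, strictly less than one, of $gn\log n$.

\subsection{About the proof}

The natural plan is to follow the walk from the start and show that the cookies disappear so quickly that they hardly matter. But during the first $Cn$ steps the interaction is strong, and understanding these steps looks no easier than the problem on $\Z^d$. Two observations allow us to skip them altogether.

The first is that if the cookies are sampled in advance, then a step made with a cookie contains no randomness. Its contribution to the usual exponential martingale of simple random walk is known at time zero, so we may pay for all the cookies at time zero. The resulting martingale (lemma \ref{lem:mart}) sees only the cookies which have \emph{not} been eaten. The order in which the others were eaten, which is where all the difficulty lies, drops out. The initial expectation is a product over vertices, and this product becomes $\kappa$.

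The martingale is useful only when the remaining cookies have a small influence, and this is what we are trying to prove. The second observation breaks the circle by working from the end. Wait until the influence of the remaining cookies, suitably measured, is at most $3$. This happens eventually, since in the end all cookies are eaten. At that stopping time the martingale can be used, and it shows that with high probability the influence is at most $2$. But the influence drops by at most $1$ in each step. Hence there was no need to wait.

Several ingredients are borrowed. Sampling the steps in advance goes back to Diaconis and Fulton \cite{DF}, and was applied to excited walks by Holmes and Salisbury \cite{HS}. Correcting a martingale by the drift of the eaten cookies is due to Zerner \cite{Z05}. Estimating hitting times through a principal eigenfunction is classical, see \cite{AB,BHT}. The outline of the last stage, where one counts well separated holes shortly before the cover time and then lets them disappear almost independently, follows \cite{Be}.

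\subsection{Excited random walk on the torus --- notation}

Fix $d\ge3$, $M\ge1$ and a law on $M$-tuples of unit vectors of $\Z^d$. Let $\xi(x)=(\xi_1(x),\dots,\xi_M(x))$, $x\in\T$, be independent samples from this law. The walk $R$ starts from $R(0)=0$. Suppose that $R(t)=x$ and that this is the $i$th visit to $x$.
\begin{enumerate}
\item If $i\le M$ then $R(t+1)=x+\xi_i(x)$, and from time $t+1$ on we call the cookie $(x,i)$ eaten.
\item If $i>M$ then $R(t+1)$ is a uniform neighbor of $x$, independent of everything so far.
\end{enumerate}

A cookie is more commonly defined as a random probability vector on the unit vectors. Sampling a step from each such vector brings us to the setting above. Thus theorem \ref{thm:main} covers, for both the averaged and the quenched law, all environments which satisfy the conditions (IID), (BD) and (WEL) of \cite{KZ}. The $\epsilon$-excited walk of \cite{BW,K03} has $M=1$, with $\PP(\xi_1=\pm e_1)=\frac1{2d}\pm\epsilon$ and probability $\frac1{2d}$ for each of the other directions.

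The $\sigma$-field $\F_t$ is generated by \emph{all} the cookies and by $R(0),\dots,R(t)$. We write
\[
V_t=\T\setminus\{R(0),\dots,R(t)\},\qquad
B_t=\{x:\text{some cookie at }x\text{ is uneaten at time }t\}.
\]
Thus $V_t\subset B_t$ and $T=\min\{t:V_t=\emptyset\}$. The set $B_t$ decreases, and loses at most one vertex in each step. It is eventually empty, almost surely. Indeed, some vertex is visited infinitely often, hence so are its neighbors, hence so is every vertex.

\subsection{Other notation}

The letters $C$ and $c$ denote positive constants which may change from line to line. They depend on $d$ and $M$, on a number of points $k$ when one is present, and, after the proof of theorem \ref{thm:sparse}, on the law of the pile. We always assume $N$ is sufficiently large. Terms $o(1)$ tend to zero as $N\to\infty$, uniformly in the points and sets involved.

A point of $\T$ is identified with its representative in $(-N/2,N/2]^d$. We denote its Euclidean norm by $|x|$, and set $\langle x\rangle=1+|x|$. A subset of $\T$ is \emph{sparse} if any two distinct points of it are at distance at least $\sqrt N$. The letter $e$ stands for a unit vector, and
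\[
Pf(x)=\frac1{2d}\sum_ef(x+e).
\]
Recall that $G(x)\le C\langle x\rangle^{2-d}$, that $G(e)=g-1$, and that $G(x)\le g-1$ for all $x\ne0$. In particular $\varphi(e)=1/g$, and for $x\ne0$ we have $P\varphi(x)=\varphi(x)\ge1/g$.

\section{Simple random walk on the torus --- potentials of a few charges}

There are no cookies in this section. We construct the test functions that will be used in the martingale.

\begin{lem}\label{lem:green}
Let $0\le\mu\le2k/n$. There is a unique $K_\mu:\T\to\mathbb R$ with sum zero such that $(1-\mu-P)K_\mu=\delta_0-1/n$. It satisfies
\[
|K_\mu(x)-G(x)|\le CN^{2-d},\qquad |K_\mu(x+e)-K_\mu(x)|\le C\langle x\rangle^{1-d}.
\]
\end{lem}

\begin{proof}
Let $q_t$ be the transition function of the rate one simple random walk on $\Z^d$. Shifting the contour in its Fourier integral by $(1+t)^{-1/2}$ gives the standard bounds
\[
q_t(y)\le\frac{Ce^{-|y|/\sqrt{1+t}}}{(1+t)^{d/2}},\qquad
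|q_t(y+e)-q_t(y)|\le\frac{Ce^{-|y|/\sqrt{1+t}}}{(1+t)^{(d+1)/2}}.
\]
For $\mu=0$ take
\[
K_0(x)=\int_0^\infty\Big(\sum_{y\in x+N\Z^d}q_t(y)-\frac1n\Big)\,dt.
\]
For $t\ge N^2$, Fourier expansion on $\T$ bounds the integrand by $CN^{-d}e^{-ct/N^2}$ and its gradient by $CN^{-d-1}e^{-ct/N^2}$. For $t\le N^2$, the terms $y\ne x$ together with the constant are $O(N^{-d})$, with gradient $O(N^{-d-1})$. What remains is $\int_0^{N^2}q_t(x)\,dt$. It equals $G(x)+O(N^{2-d})$, and its gradient is $O(\langle x\rangle^{1-d})$. This proves both estimates for $\mu=0$.

In particular $|K_0(x)|\le C\langle x\rangle^{2-d}$, so that $\|K_0\|_1\le CN^2$ and $\|K_0*K_0\|_\infty\le\|K_0\|_2^2\le CN$. For a function with sum zero, the equation for $K_\mu$ is equivalent to $K_\mu=K_0+\mu K_0*K_\mu$. Since $\mu\|K_0\|_1\le\frac12$, this has a unique solution, given by a Neumann series, and
\[
\|K_\mu-K_0\|_\infty\le2\mu\|K_0*K_0\|_\infty\le CN^{1-d}.
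\]
This error is small enough for both estimates.
\end{proof}

\begin{defn*}
Let $A\subset\T$ have $k$ points. Let $c_z\ge0$, $z\in A$, and assume $\mu:=\frac1n\sum_zc_z\le2k/n$. The \textbf{potential} with charges $c_z$ is
\[
f(x)=1-\sum_{z\in A}c_zK_\mu(x-z),
\]
and $\mu$ is its \textbf{rate}.
\end{defn*}

By lemma \ref{lem:green}, a potential satisfies
\begin{equation}\label{eq:eigen}
Pf=(1-\mu)f+\sum_{z\in A}c_z\delta_z
\end{equation}
and
\begin{equation}\label{eq:grad}
|f(x+e)-f(x)|\le Cb_A(x),\qquad b_A(x):=\sum_{z\in A}\langle x-z\rangle^{1-d}.
\end{equation}
Because $d\ge3$, we have $\sum_xb_A(x)^2\le C$.

We need two kinds of potentials. The first kind is bounded away from zero.

\begin{lem}\label{lem:soft}
There is an $r=r(d)$ such that any two distinct points $z,z'\in\T$ carry a potential $f$ with $c\le f\le C$, whose rate satisfies
\[
gn\mu=1+\frac1{4g-1}\quad\text{if }|z-z'|\le r,\qquad gn\mu=\frac74\quad\text{if }|z-z'|>r.
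\]
\end{lem}

\begin{proof}
We always have $G(x-z)+G(x-z')\le2g-1$. So by lemma \ref{lem:green} two charges equal to $1/(2g-\frac12)$ give $c\le f\le C$, and they have the first rate. Now choose $r$ so that $G(y)\le g/16$ for $|y|\ge r/2$. If $|z-z'|>r$ then $G(x-z)+G(x-z')\le17g/16$, and we may take both charges equal to $7/(8g)$.
\end{proof}

The second kind vanishes on $A$.

\begin{lem}\label{lem:hard}
Every sparse set $A$ of $k\ge1$ points carries a potential $f_A$ which vanishes on $A$. Its rate $\mu$ satisfies
\begin{equation}\label{eq:rate}
\lambda_A:=-\log(1-\mu)=\frac k{gn}\big(1+O(N^{-1/2})\big).
\end{equation}
Further, if $z$ is a point of $A$ closest to $x$, then
\begin{equation}\label{eq:shape}
f_A(x)=\varphi(x-z)+O(N^{-1/2}).
\end{equation}
In particular $c\le f_A\le1+o(1)$ outside $A$, and $Pf_A\ge c$ everywhere.
\end{lem}

\begin{proof}
The restriction of $P$ to $\T\setminus A$ is a symmetric irreducible nonnegative matrix. Let $1-\mu$ be its top eigenvalue. Let $f$ be the positive eigenvector, extended by zero to $A$ and normalized to have average $1$ on $\T$. The Rayleigh quotient of the constant vector shows that $0\le\mu\le k/(n-k)\le2k/n$.

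Equation \eqref{eq:eigen} holds with $c_z=Pf(z)$, and summing it over $\T$ gives $\mu=\frac1n\sum c_z$. The difference between $f$ and the potential with these charges has sum zero and is annihilated by $1-\mu-P$. By the uniqueness in lemma \ref{lem:green} it vanishes. So $f$ is a potential.

Since $A$ is sparse and $c_z\le2k$, the equation $f(z)=0$ reads $1=c_zg+O(N^{-1/2})$. Thus $c_z=1/g+O(N^{-1/2})$, which gives \eqref{eq:rate}. It also gives \eqref{eq:shape}, because all points of $A$ other than $z$ are at distance at least $\frac12\sqrt N$ from $x$.
\end{proof}

\begin{lem}\label{lem:pack}
Let $B$ be sparse and let $z\in\T$. At most one point of $B$ is at distance less than $\frac12\sqrt N$ from $z$. The sum of $\langle x-z\rangle^{1-d}$ over all the other points $x\in B$ is at most $CN^{-1/2}$.
\end{lem}

\begin{proof}
The first claim is the triangle inequality. The balls of radius $\frac14\sqrt N$ around the other points $x$ are disjoint. Each contains at least $cN^{d/2}$ vertices $y$, and these satisfy $\langle y-z\rangle\le2\langle x-z\rangle$. Hence the sum is at most
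\[
CN^{-d/2}\sum_{y\in\T}\langle y-z\rangle^{1-d}\le CN^{1-d/2}\le CN^{-1/2}.\qedhere
\]
\end{proof}

\section{Excited random walk on the torus}

Both theorems rest on the following identity.

\begin{lem}\label{lem:mart}
Let $f\ge0$ be a function on $\T$ with $Pf>0$ everywhere. Set
\[
U_t=\prod_{\substack{(x,i)\text{ uneaten}\\ \text{at time }t}}\frac{f(x+\xi_i(x))}{Pf(x)},\qquad
Y_t=U_t\,f(R(t))\prod_{s=0}^{t-1}\frac{f(R(s))}{Pf(R(s))}.
\]
Then $Y_t$ is a nonnegative martingale with respect to $\F_t$.
\end{lem}

\begin{proof}
Write $Y_t=U_tW_t$. Then $W_{t+1}=W_tQ$ with $Q=f(R(t+1))/Pf(R(t))$. If the step from time $t$ uses a cookie, then $U_t=U_{t+1}Q$, so $Y_{t+1}=Y_t$. Otherwise $U_{t+1}=U_t$ and $\EE(Q\,|\,\F_t)=1$.
\end{proof}

By Fatou's lemma, $\EE Y_\sigma\le\EE Y_0$ for every finite stopping time $\sigma$.

\begin{proof}[Proof of theorem \ref{thm:sparse}]
We measure the influence of the remaining cookies by
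\[
\Psi_s=\max_{z\in\T}\sum_{x\in B_s}\langle x-z\rangle^{1-d},
\]
and we define the stopping time
\[
\sigma=\min\{s\ge t:\Psi_s\le3\}.
\]
It is finite, since $B_s$ is eventually empty.

The point is that
\begin{equation}\label{eq:nowait}
B_t\text{ is not sparse}\quad\Longrightarrow\quad B_\sigma\text{ is not sparse}.
\end{equation}
This is trivial if $\sigma=t$. If $\sigma>t$ then $\Psi_{\sigma-1}>3$. Only one vertex can be removed in a step, so $\Psi_\sigma>2$. By lemma \ref{lem:pack}, this is impossible for a sparse set.

It remains to bound the probability that a given pair $A=\{z,z'\}$ is contained in $B_\sigma$. Let $f$ be the potential from lemma \ref{lem:soft}, let $\mu$ be its rate, and let $Y$ be the corresponding martingale. Put $\ell=\log f$. Since $c\le f\le C$, \eqref{eq:grad} gives
\begin{equation}\label{eq:logs}
\Big|\log\frac{f(x+e)}{Pf(x)}\Big|\le Cb_A(x),\qquad|\ell(x+e)-P\ell(x)|\le Cb_A(x).
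\end{equation}

First we bound $Y_\sigma$ from below. By \eqref{eq:logs}, $|\log U_\sigma|\le C\Psi_\sigma\le C$. By \eqref{eq:eigen}, $f/Pf=(1-\mu)^{-1}\ge e^\mu$ outside $A$, while $f/Pf\ge c$ on $A$. If $A\subset B_\sigma$ then the walk has made fewer than $2M$ visits to $A$ before time $\sigma$. Hence
\begin{equation}\label{eq:Ylow}
Y_\sigma\ge ce^{\mu\sigma}\ge ce^{\mu t}\quad\text{on the event }\{A\subset B_\sigma\}.
\end{equation}

Next we bound $\EE Y_0=f(0)\EE U_0$ from above. By Jensen's inequality $Pf\ge\exp(P\ell)$, so
\[
U_0\le\exp\sum_{x\in\T}\zeta_x,\qquad\zeta_x:=\sum_{i=1}^M\big(\ell(x+\xi_i(x))-P\ell(x)\big).
\]
The $\zeta_x$ are independent, and $|\zeta_x|\le Cb_A(x)$ by \eqref{eq:logs}. Let $\nu(e)$ be the expected number of cookies in a pile which equal $e$. Then
\[
\sum_x\EE\zeta_x=\sum_e\nu(e)\sum_x\big(\ell(x+e)-P\ell(x)\big)=0,
\]
whatever the drift of the cookies may be. Hoeffding's lemma now gives
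\[
\EE U_0\le\exp\Big(C\sum_xb_A(x)^2\Big)\le C.
\]
Together with \eqref{eq:Ylow} we get $\PP(A\subset B_\sigma)\le Ce^{-\mu t}$.

There are at most $Cn$ pairs at distance at most $r$, and at most $Cn^{3/2}$ pairs at distance less than $\sqrt N$. Write $a=t/(gn)$, and note that $\gamma\le\min(\frac18,\frac1{4g-1})$. Then \eqref{eq:nowait} and a union bound give
\[
\PP(B_t\text{ is not sparse})\le Cne^{-(1+\gamma)a}+Cn^{3/2}e^{-7a/4}\le Cne^{-(1+\gamma)a}\big(1+n^{1/2}e^{-5a/8}\big).
\]
Since $a\ge\frac45\log n$, the last bracket is at most $2$.
\end{proof}

From now on we assume \eqref{eq:ell}. For a sparse set $A$, denote by $Y^A$ and $U^A$ the processes of lemma \ref{lem:mart} for the potential $f_A$ of lemma \ref{lem:hard}. The next two lemmas evaluate $Y^A$ at the beginning and at the end.

\begin{lem}\label{lem:start}
The limit $\kappa$ in \eqref{eq:kappa} exists and lies in $(0,\infty)$. If $A$ is a sparse set of $k$ points, then $\EE U_0^A=\kappa^k+o(1)$.
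\end{lem}

\begin{proof}
Write $f=f_A$. By the independence of the piles,
\[
\EE U_0^A=\prod_{x\in\T}w(x),\qquad w(x)=\EE\prod_{i=1}^M\frac{f(x+\xi_i)}{Pf(x)}.
\]
Fix a large $\rho$. Let $I$ be the set of vertices within distance $\rho$ of $A$. It is a union of $k$ disjoint balls. By \eqref{eq:shape},
\[
\prod_{x\in I}w(x)=\kappa_\rho^k+o(1).
\]
Here we used that $P\varphi=\varphi$ outside $0$, and that the center of each ball contributes $1+o(1)$, because $\varphi(e)=P\varphi(0)$ for all $e$. By \eqref{eq:ell} all factors in $\kappa_\rho$ are positive.

Let $\ell=\log f$ outside $A$, and let $\ell=0$ on $A$. For $x\notin I$, \eqref{eq:grad} and a Taylor expansion give
\[
\log\frac{f(x+e)}{Pf(x)}=\ell(x+e)-P\ell(x)+O(b_A(x)^2),
\]
and the left side is $O(b_A(x))$. Therefore, with $\nu$ as in the previous proof,
\[
\log w(x)=\sum_e\nu(e)\big(\ell(x+e)-P\ell(x)\big)+O(b_A(x)^2).
\]
Summed over $x\notin I$, the error terms give $O(\rho^{2-d})$.

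For each $e$, the sum of $\ell(x+e)-P\ell(x)$ over the whole torus is zero. So its sum over $x\notin I$ is minus its sum over $I$. By \eqref{eq:shape}, the sum over $I$ is
\[
k\sum_{|y|\le\rho}\big(\ell_\infty(y+e)-P\ell_\infty(y)\big)+o(1),
\]
where $\ell_\infty=\log\varphi$ outside $0$ and $\ell_\infty(0)=0$. Both $\ell_\infty$ and the ball are invariant under the symmetries of $\Z^d$ which fix $0$. Hence $\sum_{|y|\le\rho}\ell_\infty(y+e)$ does not depend on $e$, and the last displayed sum vanishes. We conclude that
\[
\limsup_{N\to\infty}\ \sup_A\big|\log\EE U_0^A-k\log\kappa_\rho\big|\le C\rho^{2-d}.
\]
Since $\EE U_0^A$ does not depend on $\rho$, this shows that $\log\kappa_\rho$ is Cauchy as $\rho\to\infty$. Both claims follow.
\end{proof}

\begin{lem}\label{lem:end}
Let $A$ be a sparse set of $k$ points. Then $Y_t^A=0$ unless $A\subset V_t$. If $A\subset V_t$ and $B_t$ is sparse, then
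\[
Y_t^A=\big(1+O(N^{-1/2})\big)\,f_A(R(t))\,e^{\lambda_At},
\]
uniformly in $t$.
\end{lem}

\begin{proof}
The first claim holds because $f_A$ vanishes on $A$. If $A\subset V_t$, then by \eqref{eq:eigen} every factor $f_A(R(s))/Pf_A(R(s))$ equals $e^{\lambda_A}$. So we need only estimate $U_t^A$. A cookie in $A$ contributes $1+O(N^{-1/2})$, by \eqref{eq:shape}. A cookie at $x\in B_t\setminus A$ contributes $1+O(b_A(x))$, by \eqref{eq:grad}. Such an $x$ is at distance at least $\sqrt N$ from $A$, so the sum of these errors is $O(N^{-1/2})$ by lemma \ref{lem:pack}.
\end{proof}

We now count the holes shortly before the cover time. Set
\[
\theta=\gamma/8,\qquad t_0=\lceil(1-\theta)gn\log n\rceil,\qquad S=\{B_{t_0}\text{ is sparse}\}.
\]
Theorem \ref{thm:sparse} applies at all times $t\ge t_0$. In particular $\PP(S)\to1$, since $(1+\gamma)(1-\theta)>1$. By \eqref{eq:rate}, a sparse set $A$ of $k$ points satisfies
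\begin{equation}\label{eq:growth}
e^{\lambda_At}=(1+o(1))\,e^{kt/(gn)}\quad\text{for all }t\le2gn\log n.
\end{equation}
For a box $D\subset(\mathbb R/\Z)^d$ of volume $|D|>0$, let $Z_t(D)$ be the number of $z\in V_t$ with $z/N\in D$.

\begin{lem}\label{lem:count}
For every box $D$, $\ n^{-\theta}Z_{t_0}(D)\to\kappa|D|$ in probability.
\end{lem}

\begin{proof}
Let $\tau=\min\{t\ge t_0:B_t\text{ is sparse}\}$. Subsets of sparse sets are sparse, so for $t\ge t_0$ theorem \ref{thm:sparse} says that
\begin{equation}\label{eq:tail}
\PP(\tau>t)\le Cne^{-(1+\gamma)t/(gn)}.
\end{equation}
For a single point we write $Y^z$ for $Y^{\{z\}}$, and $\lambda$ for $\lambda_{\{z\}}$, which does not depend on $z$.

\medskip
\noindent\textbf{1. Optional stopping holds with equality.}
\smallskip

\noindent We claim that $\EE Y_\tau^z=\EE Y_0^z$. For $z=0$ both sides vanish. Otherwise $\EE Y_0^z>0$, and we may define a probability measure $\mathbb Q$ which has density $Y_t^z/\EE Y_0^z$ on $\F_t$ for every $t$. Under $\mathbb Q$ no cookie points to $z$. A step from a vertex without cookies goes to the neighbor $y$ with probability proportional to $f_{\{z\}}(y)$. So the walk never visits $z$. Since $\T\setminus\{z\}$ is connected, it visits every other vertex infinitely often. Thus $B_t$ eventually equals $\{z\}$, which is sparse. Hence
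\[
\EE(Y_t^z;\tau>t)=\EE Y_0^z\cdot\mathbb Q(\tau>t)\to0\quad\text{as }t\to\infty,
\]
which proves the claim.

We have $\EE Y_0^z=f_{\{z\}}(0)\,\EE U_0^{\{z\}}$. So lemma \ref{lem:start} and \eqref{eq:shape} give
\begin{equation}\label{eq:first}
\EE\sum_{z/N\in D}Y_\tau^z=(\kappa|D|+o(1))\,n.
\end{equation}

\medskip
\noindent\textbf{2. The event $\tau>t_0$ contributes $o(n)$ to \eqref{eq:first}.}
\smallskip

\noindent By lemma \ref{lem:end}, $\sum_zY_\tau^z\le Ce^{\lambda\tau}\#V_\tau$. We split according to the size of $V_\tau$.

For large $N$ we have $\lambda\le(1+\gamma/2)/(gn)$. Summation by parts in \eqref{eq:tail}, together with \eqref{eq:growth}, gives
\[
\EE(e^{\lambda\tau};\tau>t_0)\le Cne^{\lambda t_0}e^{-(1+\gamma)t_0/(gn)}\le Cn^{1-\gamma(1-\theta)}.
\]
Hence the event $\{\tau>t_0,\ \#V_\tau\le n^{2\theta}\}$ contributes at most $Cn^{1+2\theta-\gamma(1-\theta)}=o(n)$.

If $\#V_\tau>n^{2\theta}$, then $\#V_\tau$ is at most $Cn^{-2\theta}$ times the number of pairs $A\subset V_\tau$. All these pairs are sparse. On the event $\{A\subset V_\tau\}$ we have $R(\tau)\notin A$, so lemmas \ref{lem:hard} and \ref{lem:end} give $Y_\tau^A\ge ce^{\lambda_A\tau}$. Since $\lambda_A>\lambda$ and $\tau\ge t_0$,
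\[
\EE(e^{\lambda\tau};A\subset V_\tau)\le Ce^{-(\lambda_A-\lambda)t_0}\,\EE Y_0^A\le Cn^{\theta-1}.
\]
Summing over the at most $n^2$ pairs, this case contributes at most $Cn^{1-\theta}=o(n)$.

\medskip
\noindent\textbf{3. Two moments.}
\smallskip

\noindent On $S=\{\tau=t_0\}$, lemma \ref{lem:end} and \eqref{eq:growth} give $Y_{t_0}^z\le(1+o(1))n^{1-\theta}\mathbf 1\{z\in V_{t_0}\}$. So the first two steps show that
\[
\EE(Z_{t_0}(D);S)\ge(\kappa|D|-o(1))\,n^\theta.
\]
Let $Z^\circ$ be the number of those holes counted by $Z_{t_0}(D)$ which are at distance at least $\frac12\sqrt N$ from $R(t_0)$. On $S$ it differs from $Z_{t_0}(D)$ by at most $1$. For a pair $A$ of such holes we have $Y_{t_0}^A=(1+o(1))n^{2(1-\theta)}$ on $S$. On the other hand $\EE Y_{t_0}^A=\EE Y_0^A\le\kappa^2+o(1)$ by lemma \ref{lem:start}. Summing over sparse pairs,
\[
\EE(Z^\circ(Z^\circ-1);S)\le(\kappa^2|D|^2+o(1))\,n^{2\theta}.
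\]
Thus $X=n^{-\theta}Z^\circ\mathbf 1_S$ satisfies
\[
\EE X\ge\kappa|D|-o(1),\qquad\EE X^2\le\kappa^2|D|^2+o(1)+n^{-\theta}\EE X.
\]
It follows that $\EE(X-\kappa|D|)^2\to0$. Since $\PP(S)\to1$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Fix disjoint boxes $D_1,\dots,D_m$. By lemma \ref{lem:count} there are events in $\F_{t_0}$, with probability tending to $1$, on which $B_{t_0}$ is sparse and
\[
Z_{t_0}(D_j)=(\kappa|D_j|+o(1))\,n^\theta\quad\text{for all }j.
\]
We condition on $\F_{t_0}$ and assume that this event holds. All estimates below are uniform over it. Note that $B_t$ is then sparse at all later times.

Let $t(u)=\lfloor gn(\log(\kappa n)+u)\rfloor$ and $h=\lceil\log\log N\rceil$. To remove the factor $f_A(R(t))$ from lemma \ref{lem:end} we delay $t(u)$ a little. Let $t'(u)$ be the first time $t\ge t(u)$ at which $R(t)$ is at distance at least $h$ from every point of $V_t$. If there is no such time up to $t(u)+\lfloor\sqrt n\rfloor$, let $t'(u)=t(u)+\lfloor\sqrt n\rfloor$, and call this event $E$.

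Suppose that the walk is at distance less than $h$ from a hole $z$. There are no cookies near $z$ other than those at $z$ itself. So with conditional probability at least $(2d)^{-h}$ the next $h$ steps are made in a straight line leading away from $z$, and they end at distance at least $h$ from all holes. Therefore
\[
\PP(E\,|\,\F_{t_0})\le\big(1-(2d)^{-h}\big)^{\lfloor\sqrt n/h\rfloor-1}\le\exp(-n^{1/4}).
\]

Let $A\subset V_{t_0}$ have $k$ points. The stopping time $t'(u)$ is bounded, so
\[
\EE(Y_{t'(u)}^A\,|\,\F_{t_0})=Y_{t_0}^A.
\]
We evaluate both sides by lemma \ref{lem:end} and \eqref{eq:growth}. On $\{A\subset V_{t'(u)}\}\setminus E$ we have $f_A(R(t'(u)))=1+o(1)$, by \eqref{eq:shape}. Also
\[
\frac{t'(u)-t_0}{gn}=\log(\kappa n^\theta)+u+o(1).
\]
We get
\[
\PP(A\subset V_{t'(u)}\,|\,\F_{t_0})=(1+o(1))\,f_A(R(t_0))\Big(\frac{e^{-u}}{\kappa n^\theta}\Big)^k+O\big(\exp(-n^{1/4})\big).
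\]
Here $f_A(R(t_0))=1+o(1)$, unless $A$ contains the one hole which may lie within distance $\frac12\sqrt N$ of $R(t_0)$. In that case $f_A(R(t_0))\le2$.

Sum this over all ordered tuples of distinct holes with $k_j$ points in the box $D_j$, where $k=\sum k_j$. The exceptional tuples form a vanishing fraction of them. Writing $(Z)_k=Z(Z-1)\cdots(Z-k+1)$, we obtain
\[
\EE\Big(\prod_{j=1}^m\big(Z_{t'(u)}(D_j)\big)_{k_j}\,\Big|\,\F_{t_0}\Big)\longrightarrow\prod_{j=1}^m\big(e^{-u}|D_j|\big)^{k_j}.
\]
By the method of moments, the $Z_{t'(u)}(D_j)$ converge in conditional law to independent Poisson variables with means $e^{-u}|D_j|$.

For any $\eta>0$ and large $N$ we have $t'(u-\eta)\le t(u)\le t'(u)$, and $Z_t$ is nonincreasing in $t$. Letting $\eta\to0$ shows that the $Z_{t(u)}(D_j)$ have the same limit. Since the boxes were arbitrary, this is the Poisson convergence. Taking a single box equal to the whole torus gives
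\[
\PP(T\le t(u)\,|\,\F_{t_0})=\PP(V_{t(u)}=\emptyset\,|\,\F_{t_0})\longrightarrow\exp(-e^{-u})
\]
in probability. The cookies are $\F_{t_0}$-measurable, so the conditional statements follow along with the unconditional ones.
\end{proof}

\begin{cor*}
If $M=1$ then $\kappa\le1$, with strict inequality when $\EE\xi_1\ne0$. For the $\epsilon$-excited walk,
\[
\kappa=\prod_{x\in\Z^d,\ x_1>0}\bigg(1-\epsilon^2\Big(\frac{\varphi(x+e_1)-\varphi(x-e_1)}{\varphi(x)}\Big)^2\bigg).
\]
If instead $M\ge2$ and all cookies of a pile point in the same uniformly random direction, then $\kappa>1$.
\end{cor*}

\begin{proof}
For $M=1$ the factor of $x$ in \eqref{eq:kappa} is $w(x)=\EE\varphi(x+\xi_1)/\varphi(x)$. Its average over an orbit of the symmetries of $\Z^d$ fixing $0$ is $P\varphi(x)/\varphi(x)=1$. By the inequality of arithmetic and geometric means, the product over each orbit is at most $1$. Further,
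\[
w(e)-w(-e)=\big(\PP(\xi_1=e)-\PP(\xi_1=-e)\big)\frac{\varphi(2e)}{\varphi(e)}.
\]
So if there is a drift, the product over the orbit of the unit vectors is strictly less than $1$.

For the $\epsilon$-excited walk, $w(x)=1+\epsilon(\varphi(x+e_1)-\varphi(x-e_1))/\varphi(x)$. The formula follows by pairing $x$ with its reflection in the hyperplane $x_1=0$.

In the last example the factor of $x$ is the average over $e$ of $(\varphi(x+e)/\varphi(x))^M$. By Jensen's inequality it is at least $1$, and it is strictly larger when $x$ is a neighbor of $0$.
\end{proof}

\begin{remarks*}
\leavevmode
\begin{enumerate}
\item The independence of the piles was used only to evaluate $\EE U_0$, once in the proof of theorem \ref{thm:sparse} and once in lemma \ref{lem:start}. Everything else holds for an arbitrary configuration of cookies.
\item The argument bounds the influence of the remaining cookies by a sum of absolute values. If they are spread with density $p$, this sum is of order $pN$. So the method gives nothing at times of order $n$, when $p$ is a constant. This is why it leaves the question of transience in $\Z^d$ untouched. In two dimensions it meets a different obstacle: already for simple random walk, the late points are not isolated but come in large clusters.
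\end{enumerate}
\end{remarks*}

\begin{thebibliography}{MPRV}

\bibitem[AB]{AB} D. Aldous and M. Brown, \emph{Inequalities for rare events in time-reversible Markov chains I}, in Stochastic Inequalities, IMS Lecture Notes Monogr. Ser. 22 (1992), 1--16.

\bibitem[Be]{Be} D. Belius, \emph{Gumbel fluctuations for cover times in the discrete torus}, Probab. Theory Related Fields 157 (2013), 635--689.

\bibitem[BW]{BW} I. Benjamini and D. B. Wilson, \emph{Excited random walk}, Electron. Commun. Probab. 8 (2003), 86--92.

\bibitem[BR]{BR} J. B\'erard and A. Ram\'irez, \emph{Central limit theorem for the excited random walk in dimension $d\ge2$}, Electron. Commun. Probab. 12 (2007), 303--314.

\bibitem[BCF]{BCF} P. Berenbrink, C. Cooper and T. Friedetzky, \emph{Random walks which prefer unvisited edges. Exploring high girth even degree expanders in linear time}, arXiv:1204.1939.

\bibitem[BHT]{BHT} N. Berestycki, J. Hermon and L. Teyssier, \emph{On the universality of fluctuations for the cover time}, arXiv:2202.02255.

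\bibitem[DPRZ]{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, \emph{Cover times for Brownian motion and random walks in two dimensions}, Ann. of Math. 160 (2004), 433--464.

\bibitem[DRZ]{DRZ} A. Dembo, J. Rosen and O. Zeitouni, \emph{Limit law for Brownian cover time of the two dimensional torus}, arXiv:2610.03555.

\bibitem[DF]{DF} P. Diaconis and W. Fulton, \emph{A growth model, a game, an algebra, Lagrange inversion, and characteristic classes}, Rend. Sem. Mat. Univ. Politec. Torino 49 (1991), 95--119.

\bibitem[GHZ]{GHZ} H. Ge, X. Han and Y. Zhang, \emph{Cover-time Gumbel fluctuations in finite-range, symmetric, irreducible random walks on torus}, arXiv:2308.00441.

\bibitem[HS]{HS} M. Holmes and T. S. Salisbury, \emph{A combinatorial result with applications to self-interacting random walks}, J. Combin. Theory Ser. A 119 (2012), 460--475.

\bibitem[KZ]{KZ} E. Kosygina and M. P. W. Zerner, \emph{Excited random walks: results, methods, open problems}, arXiv:1204.1895.

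\bibitem[K03]{K03} G. Kozma, \emph{Excited random walk in three dimensions has positive speed}, arXiv:math/0310305.

\bibitem[K05]{K05} G. Kozma, \emph{Excited random walk in two dimensions has linear speed}, arXiv:math/0512535.

\bibitem[MPRV]{MPRV} M. Menshikov, S. Popov, A. F. Ram\'irez and M. Vachkovskaia, \emph{On a general many-dimensional excited random walk}, Ann. Probab. 40 (2012), 2106--2130.

\bibitem[OS]{OS} T. Orenshtein and I. Shinkar, \emph{Greedy random walk}, arXiv:1101.5711.

\bibitem[Q]{Q} S. Qin, \emph{Cover times and ranges of elephant random walks}, arXiv:2609.17264.

\bibitem[Z05]{Z05} M. P. W. Zerner, \emph{Multi-excited random walks on integers}, Probab. Theory Related Fields 133 (2005), 98--122.

\bibitem[Z06]{Z06} M. P. W. Zerner, \emph{Recurrence and transience of excited random walks on $\Z^d$ and strips}, Electron. Commun. Probab. 11 (2006), 118--128.

\bibitem[Zh]{Zh} Y. Zhou, \emph{A limit law for the cover time of the two-dimensional discrete torus}, arXiv:2610.01852.

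\end{thebibliography}

\end{document}
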